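\documentclass[10pt,reqno]{amsart}

\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eu}{\mathbf{eu}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\val}{val}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Cuspidal Calogero-Moser families and rings of rank three, four and five}
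\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the Weyl group of type $G_2$, $F_4$ or $E_8$, and let $n=3,4,5$ respectively. Lusztig labels the cuspidal family of $W$ by pairs $(x,\sigma)$, where $x\in S_n$ and $\sigma$ is an irreducible representation of the centraliser of $x$. We construct these labels from the Calogero-Moser space. We prove that the Verma module labelled $(x,\sigma)$ counts, by Euler characteristic, the orders with resolvent in the \'etale algebra of degree $n$ over $\C((\varpi))$ with monodromy $x$. This determines the Euler characteristics of all these spaces of cubic, quartic and quintic rings. It also expresses the degree of every unipotent character in the family as a zeta function of orders.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $W$ be a Weyl group. The blocks of the restricted rational Cherednik algebra divide $\Irr W$ into Calogero-Moser families. Gordon and Martino \cite{GM} conjectured that these are Lusztig's families, and Martino \cite{Ma} extended the comparison to complex reflection groups. The cases treated in \cite{GM}, \cite{Ma}, \cite{Bel} and \cite{BT} rest on combinatorics or on machine computation, and \cite{Ma} asks for a conceptual explanation.

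A family is more than a set. It comes with a finite group $\Gamma$, and its members carry labels $(x,\sigma)$ with $x\in\Gamma$ and $\sigma\in\Irr Z_\Gamma(x)$. These labels govern the unipotent characters of the finite reductive group, \cite{L1}. If Calogero-Moser spaces are to account for unipotent characters, as is hoped in \cite{BR} and \cite{Bo}, they should produce the labels too. The three basic cases with $\Gamma$ non-abelian are the cuspidal families of $G_2$, $F_4$ and $E_8$, where $\Gamma=S_3$, $S_4$ and $S_5$. We treat these three cases.

\subsection{} The explanation is arithmetic. A conjugacy class $x$ in $S_n$ is an \'etale algebra of degree $n$ over $\C((\varpi))$, and $\sigma$ is a representation of its automorphism group. The orders in this algebra, equipped with resolvents in the sense of Bhargava, form projective varieties, one for each valuation of the discriminant. Let $\zeta_{x,\sigma}(t)$ be the generating function for the multiplicities of $\sigma$ in their Euler characteristics. To every pair with $\zeta_{x,\sigma}\neq0$ we attach a Verma module $\Delta(\chi)$ at a cuspidal point of the Calogero-Moser space, and we prove that
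\[ \zeta_{x,\sigma}(t)=\frac{t^{-a}f_\chi(t)}{\prod_i(1-t^{d_i})},\qquad a=1,\ 4,\ 16. \]
Here $f_\chi$ is the fake degree and the $d_i$ are the degrees of $W$. The construction does not use the theory of families, and $(x,\sigma)$ turns out to be Lusztig's label for $\chi$. Exchanging the roles of monodromy and automorphism then gives the degrees of all $8$, $21$ or $39$ unipotent characters in the family, the cuspidal ones included.

\subsection{} The closest earlier work on these Calogero-Moser families is by Ciubotaru \cite{Ci1}. He determined them as sets for $G_2$ and $F_4$, and up to two characters for $E_8$. A different identity, linking discrete series to elliptic fake degrees, is studied in \cite{CO}. Orders were counted by Datskovsky and Wright \cite{DW} in the cubic case and by Nakagawa \cite{Na} in the quartic case. We know of no earlier formula in the quintic case; compare \cite{Cha}, where the quintic Igusa zeta function is left as a problem.

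Our method borrows ideas from the theory of Coulomb branches. The cone in \ref{cone} is modelled on \cite{BFN}, and its description by zeros and poles follows \cite{GKV}. Our varieties are generalised affine Springer fibres, \cite{GKM}, and Coulomb branch algebras act on the homology of such fibres by \cite{HKW} and \cite{GK}. The new step is to identify the grading by the discriminant with the Euler grading of the rational Cherednik algebra.

We compute Euler characteristics, not numbers of points. We also do not treat the remaining cuspidal families, whose nilpotent classes are not distinguished.

\subsection{} Section 2 contains the definitions, the theorem and some examples. Section 3 contains the proof and ends with the formula for unipotent degrees.

\section{Calogero-Moser families, orders and the theorem}

\subsection{Notation}\label{notation} Let $G$ be the complex simple group of type $G_2$, $F_4$ or $E_8$. Let $\h$ be a Cartan subalgebra, $r=\dim\h$, $\Phi\subset\h^*$ the roots and $Y\subset\h$ the cocharacter lattice, which is spanned by the coroots. We normalise the invariant form so that short coroots have square length $2$. Let $\be\in\C W$ be the trivial idempotent.

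Let $e$ be a nilpotent element of type $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$, lying in an $\mathfrak{sl}_2$-triple whose semisimple element $h\in\h$ is dominant. Then $e$ is distinguished and $\lambda=h/2$ is a fundamental coweight. Set $\Phi_i=\{\alpha\in\Phi:\alpha(\lambda)=i\}$, $L=Z_G(h)$ and $N=\bigoplus_{\beta\in\Phi_1}\mathfrak{g}_\beta$. Let $W_L$ be the Weyl group of $L$. The group $L$ acts faithfully on $N$, and its image is that of the group shown below.
\[
\begin{array}{c|c|c|c|c|c|c}
G & \text{group} & N & \dim N & |\lambda|^2 & n & a\\ \hline
G_2 & GL_1\times GL_2 & \C\otimes S^3\C^2 & 4 & 2 & 3 & 1\\
F_4 & GL_2\times GL_3 & \C^2\otimes S^2\C^3 & 12 & 6 & 4 & 4\\
E_8 & GL_4\times GL_5 & \C^4\otimes \Lambda^2\C^5 & 40 & 20 & 5 & 16
\end{array}
\]
The orbit $Le$ is open in $N$, and $\Gamma=Z_L(e)$ is isomorphic to $S_n$; see \cite{Ca} and \cite{WY}. For $x\in\Gamma$ we write $\Gamma_x$, $L_x$ and $G_x$ for its centralisers. The groups $L_x$ and $G_x$ are connected, and $G_x$ is semisimple because $e$ is distinguished. Let $W_x$ be the Weyl group of $G_x$.

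Define $\omega$ by $2\omega=\sum_{\beta\in\Phi_1}\beta$. It is the fundamental weight attached to the same node as $\lambda$, so $\omega(Y)=\Z$. The table gives
\begin{equation}\label{strange}
|\lambda|^2=\frac1{12}\sum_{\alpha>0}|\alpha^\vee|^2 .
\end{equation}

\subsection{Rational Cherednik algebras}\label{rca} Let $H$ be the $\C[\hbar]$-algebra generated by $S(\h)\rtimes W$ and $S(\h^*)\rtimes W$, with the two copies of $W$ identified, subject to
\[ [v,u]=\hbar\langle v,u\rangle-\sum_{\alpha>0}\langle v,\alpha^\vee\rangle\langle\alpha,u\rangle s_\alpha\qquad(u\in\h,\ v\in\h^*). \]
A subscript $0$ on a $\C[\hbar]$-module denotes reduction modulo $\hbar$. For dual orthonormal bases $u_i$, $v_i$ put
\[ \eu=\sum_iu_iv_i+\frac{\hbar r}2-\sum_{\alpha>0}s_\alpha . \]
Then $[\eu,u]=\hbar u$ and $[\eu,v]=-\hbar v$.

The centre of $H_0$ is a Poisson algebra, with bracket induced by $\hbar^{-1}[\ ,\ ]$. It is finite over $S(\h)^W\otimes S(\h^*)^W$, \cite{EG}, and its spectrum is the \textit{Calogero-Moser space}. The central elements $\sum u_i^2$, $\eu$ and $\sum v_i^2$ span a copy of $\mathfrak{sl}_2$. Since $-1\in W$, all eigenvalues of $\{\eu,-\}$ on the centre are even.

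\subsection{The Calogero-Moser partition}\label{cm} For $\chi\in\Irr W$ let $\Delta(\chi)=S(\h)\otimes\chi$ be the Verma module for $H_0$, in which $\h^*$ kills $\chi$. The Hilbert series of $\be\Delta(\chi)$ is $f_\chi(t)/\prod_i(1-t^{d_i})$. The module $\Delta(\chi)$ has a unique simple graded quotient $L(\chi)$, and $L(\chi)/\h L(\chi)=\chi$; see \cite{Go}. The \textit{Calogero-Moser family} of a point consists of those $\chi$ for which $L(\chi)$ is supported at that point. A point is \textit{cuspidal} if all Poisson brackets vanish there.

\subsection{Lusztig's labels}\label{labels} Let $\mathcal{M}(\Gamma)$ be the set of conjugacy classes of pairs $(x,\sigma)$ with $x\in\Gamma$ and $\sigma\in\Irr\Gamma_x$. Let $\F\subset\Irr W$ be the cuspidal family. It has $4$, $11$ or $17$ members, and Lusztig embeds it in $\mathcal{M}(\Gamma)$, \cite[Chapter 4]{L1}. Its $a$-invariant is the number $a$ in the table. The special character has label $(1,1)$, and its fake degree has valuation $a$.

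Let $\B^x_e$ be the Springer fibre of $e$ for the group $G_x$. We let $W_x$ act on its cohomology so that $H^0$ is trivial. Put
\[ I_{x,\sigma}=\Ind_{W_x}^W\Hom_{\Gamma_x}(\sigma,H^*(\B_e^x)). \]
The following known facts are used only at the end, to recognise our labels as Lusztig's.
\begin{itemize}
\item[(L1)] Each $\chi\in\F$ occurs in exactly one $I_{x,\sigma}$, and $(x,\sigma)$ is its label. Every constituent of an $I_{x,\sigma}$ that is not in $\F$ has $a$-invariant less than $a$.
\item[(L2)] The irreducible characters that vanish on $\sum_{\alpha>0}s_\alpha$ are the members of $\F$ and, in type $E_8$, the character $\phi_{2100,20}$, whose $a$-invariant is $20$.
\end{itemize}
For (L1) see \cite[0.1(a) and Theorem 2.4]{L3}; the decompositions are computed in \cite{Re} and \cite{Ci2}. Fact (L2) is read from the character table. Conventions for the labels differ by the sign character or by a diagram automorphism, and neither changes the fake degrees in $\F$.

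\subsection{Spaces of orders}\label{orders} Let $\cO=\C[[\varpi]]$ and $K=\C((\varpi))$. For $w\in N$ let $\disc(w)$ be the determinant of the action map $\mathrm{Lie}\,L\to N$ at $w$. This is a relative invariant of weight $2\omega$, and it is non-zero exactly on $Le$.

Given $x\in\Gamma$, choose a maximal torus of $L$ containing $x$ and a rational cocharacter $\gamma$ of it with $\exp(2\pi i\gamma)=x$. Since $x$ fixes $e$, the vector $e_x=\varpi^\gamma e$ lies in $N(K)$. The $e_x$ represent the $L(K)$-orbits with non-zero discriminant, and the stabiliser of $e_x$ is $\varpi^\gamma\Gamma_x\varpi^{-\gamma}\cong\Gamma_x$. Define
\[ \X_{x,k}=\{g\in L(K)/L(\cO):\ g^{-1}e_x\in N(\cO),\ \val\disc(g^{-1}e_x)=k\}. \]
The orbit map $L\to Le$ is finite, so every function on $L$ is integral over $\C[N][\disc^{-1}]$. Hence the elements $g$ above form a bounded set, and $\X_{x,k}$ is a projective variety. Set
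\[ \zeta_{x,\sigma}(t)=\sum_{k\geq0}t^k\sum_i(-1)^i\dim\Hom_{\Gamma_x}(\sigma,H^i(\X_{x,k})). \]

The orbit of $e_x$ corresponds to the \'etale $K$-algebra of degree $n$ with monodromy $x$, \cite{WY}. Integral orbits parametrise cubic rings, quartic rings with a cubic resolvent, and quintic rings with a sextic resolvent, \cite{Bh1}, \cite{Bh2}. This is why we call $\X_{x,k}$ a space of orders. The proofs use only the definition.

\subsection{The theorem}\label{main}

\begin{thm}
There is a cuspidal point $o$ of the Calogero-Moser space, and a canonical injection $(x,\sigma)\mapsto\chi(x,\sigma)$ from $\{(x,\sigma)\in\mathcal{M}(\Gamma):\zeta_{x,\sigma}\neq0\}$ to the Calogero-Moser family of $o$, with the following properties.
\begin{itemize}
\item[(i)] If $\chi=\chi(x,\sigma)$, then $t^a\zeta_{x,\sigma}(t)$ is the Hilbert series of $\be\Delta(\chi)$. That is,
\[ \zeta_{x,\sigma}(t)=\frac{t^{-a}f_\chi(t)}{\prod_{i=1}^r(1-t^{d_i})}. \]
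\item[(ii)] The image is $\F$, and $(x,\sigma)$ is Lusztig's label for $\chi(x,\sigma)$.
\end{itemize}
\end{thm}

The element $\eu$ is a multiple of a bracket, so it vanishes at $o$. By (L2), the family of $o$ therefore equals $\F$ in types $G_2$ and $F_4$. In type $E_8$ it contains $\F$, and we do not decide here whether it contains $\phi_{2100,20}$.

\subsection{Examples} Put $Q=t^2$, and let $\zeta_x=\sum_\sigma\sigma(1)\zeta_{x,\sigma}$ be the series of ordinary Euler characteristics.

\begin{itemize}
\item[$\bullet$] In type $G_2$ the fake degrees in $\F$ are $t+t^5$, $t^3$, $t^2+t^4$ and $t^3$. For $x$ of order $1$, $2$, $3$, the product $(1-Q)(1-Q^3)\zeta_x$ is therefore $(1+Q)^2$, $t(1+Q)$, $t^2$. These agree with the local factors of \cite{DW} when the residue cardinality is set to $1$.

\item[$\bullet$] For the split quartic algebra,
\[ \zeta_1=\frac{1+5Q+7Q^2+8Q^3+12Q^4+8Q^5+7Q^6+5Q^7+Q^8}{(1-Q)(1-Q^3)(1-Q^4)(1-Q^6)}=1+6Q+13Q^2+22Q^3+\cdots. \]
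The ring $\Z^4$ has $6$, $13$ and $4p+17$ subrings of index $p$, $p^2$ and $p^3$, \cite{Li}. Each has one resolvent, except $\Z+p\Z^4$, which has $p+1$. At $p=1$ this gives $6$, $13$, $22$.

\item[$\bullet$] For the split quintic algebra, writing $f_{d,b}$ for the fake degree of $\phi_{d,b}$,
\[ \zeta_1=\frac{f_{4480,16}+4f_{5670,18}+5f_{4536,18}+5f_{1400,20}+6f_{1680,22}+4f_{70,32}}{t^{16}\prod_{i=1}^8(1-t^{d_i})}. \]
For the field $\C((\varpi^{1/5}))$ the numerator is $f_{420,20}$.
\end{itemize}

\section{Proof of the theorem}

We first realise $\zeta_{x,\sigma}$ as the Hilbert series of a module over the trigonometric Cherednik algebra. We then show that near $\lambda$ the spectrum of its centre is a cone, whose vertex lies in the rational Calogero-Moser space. Finally we compare the two gradings at the vertex.

\subsection{The trigonometric algebra}\label{trig} Let $\widetilde W=Y\rtimes W$ act on $\h$ over $\C[\hbar]$, with the translation $T_\mu$ acting by $\nu\mapsto\nu+\hbar\mu$. The simple affine roots are $\tilde\alpha_i=\alpha_i$ for $1\leq i\leq r$ and $\tilde\alpha_0=\hbar+\alpha_0$, where $-\alpha_0$ is the highest root. The \textit{trigonometric Cherednik algebra} is $\bH=\C\widetilde W\otimes\C[\h][\hbar]$, with relations
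\[ s_if-(s_if)s_i=(f-s_if)/\tilde\alpha_i\qquad(0\leq i\leq r,\ f\in\C[\h]). \]
We use the following standard facts; see \cite{Che}, \cite{Ob} and \cite{Et}.

The centre $Z$ of $\bH_0$ is a finitely generated Poisson algebra, and $\bH_0$ is finite over it. It contains $R=\C[\h]^W$ and $\C[\T]^W$, where $\C[\T]$ is the span of the $T_\mu$ and $\T$ is the torus with character lattice $Y$. The map $z\mapsto z\be$ is an isomorphism $Z\to\be\bH_0\be$.

There are two embeddings of $\bH$, both injective modulo $\hbar$. The first is into $\C(\h)[[\hbar]]\rtimes\widetilde W$, whose group elements we write as $\hat w$. It is the identity on $\C[\h]$ and sends
\begin{equation}\label{difference}
s_i\mapsto(1-1/\tilde\alpha_i)\hat s_i+1/\tilde\alpha_i .
\end{equation}
Put $X^\mu=\hat T_\mu$, and let $\C[Y]$ denote the span of the $X^\mu$. Then $Z\subset\C(\h)[Y]^W$, and the bracket is given by $\{f,X^\mu\}=(\partial_\mu f)X^\mu$.

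The second is into $\hbar$-differential operators on the regular part of $\T$, extended by $W$. It is the identity on $\widetilde W$ and sends $\xi\in\h^*$ to
\begin{equation}\label{dunkl}
\hbar\partial_\xi+\sum_{\alpha>0}\langle\xi,\alpha^\vee\rangle(1-T_{-\alpha^\vee})^{-1}s_\alpha .
\end{equation}

Let $\m_\lambda\subset R$ be the maximal ideal of $\lambda$, and write points near $\lambda$ as $\lambda+\nu$. The completion of $R$ at $\m_\lambda$ is $\hat R=\C[[\nu]]^{W_L}$. The central object of the proof is the function
\[ J=-2\omega(\nu)\in\hat R. \]

\subsection{Induced modules}\label{modules} Let $x\in\Gamma$. As $G_x$ is semisimple, $x$ is conjugate to $\exp(-2\pi ip)$ for a unique vertex $p$ of the fundamental alcove. Let $W_p\cong W_x$ be its stabiliser in $\widetilde W$, and let $\bH_p$ be generated by $W_p$ and $\C[\h][\hbar]$. Moving the origin to $\hbar p$ identifies $\bH_p$ with the graded Hecke algebra of $G_x$ with parameter $1$, tensored with $\C[\hbar]$.

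The cocharacter $h$ acts on $\B^x_e$. Let $M_x$ be its equivariant cohomology specialised at $\lambda$, so that $M_x=H^*((\B_e^x)^h)$ by localisation. Put $M_{x,\sigma}=\Hom_{\Gamma_x}(\sigma,M_x)$. We need the following facts from \cite{L2}, \cite{BM} and \cite{DLP}.
\begin{itemize}
\item[(M1)] The Springer action and the Chern classes make $M_{x,\sigma}$ a module over the graded Hecke algebra of $G_x$. It is killed by $\m_\lambda$, and its restriction to $W_x$ is $\Hom_{\Gamma_x}(\sigma,H^*(\B^x_e))$.
\item[(M2)] Each $M_{x,\sigma}$ is simple or zero. If it is non-zero, then it and $p$ determine $(x,\sigma)\in\mathcal{M}(\Gamma)$.
\item[(M3)] Let $W'\subseteq W_x$ be a standard parabolic subgroup. Then $M_x^{W'}$ is the cohomology of the variety of parabolic subalgebras of $\mathrm{Lie}\,G_x$ of that type which contain $e$ and $h$. This variety has no odd cohomology. On the cohomology of each connected component, $\C[\h]^{W'}$ has a single generalised eigenvalue, given by the image of $\lambda$ in the Levi quotient.
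\end{itemize}
The non-zero $M_{x,\sigma}$ are discrete series. Define
\[ P=P_{x,\sigma}=\bH\otimes_{\bH_p}M_{x,\sigma}[\hbar]. \]
This is free of finite rank over $\C[\T][\hbar]$, and
\begin{equation}\label{fibre}
P_0\Big/\sum_\mu(T_\mu-1)P_0=I_{x,\sigma}.
\end{equation}
Since $R$ is central modulo $\hbar$, we have $\m_\lambda P\subseteq\hbar P$. So $D=J/\hbar$ acts on the $\hbar$-adic completion of $P$, and hence on $P_0$. On $P_0$ it satisfies $[D,z]=\{J,z\}$ for $z\in Z$.

\subsection{Counting orders}\label{count}

\begin{prop}
The operator $D$ is locally finite on $P_0$. Its eigenvalues lie in $\Z_{\geq0}$, and its generalised eigenspaces $P_0(k)$ are finite dimensional. Moreover
\[ \sum_k t^k\dim\be P_0(k)=\zeta_{x,\sigma}(t). \]
In particular $\zeta_{x,\sigma}\neq0$ if and only if $M_{x,\sigma}\neq0$.
\end{prop}
\begin{proof}
We begin with the right hand side. Identify $Y$ with the cocharacter lattice of the torus chosen in \ref{orders}, and take $j>0$ with $j\gamma\in Y$. Let $c\in\C^*$ act on loops by $g(\varpi)\mapsto c^{-j\gamma}g(c^j\varpi)$. This action fixes $e_x$ and commutes with $\varpi^\gamma L_x\varpi^{-\gamma}$.

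The fixed points in $L(K)/L(\cO)$ are the points $g=\varpi^\gamma l\varpi^{-\eta}$ with $l\in L_x$ and $\eta\in\gamma+Y$. They form one partial flag variety $L_x/L_{x,\eta}$ for each orbit of the Weyl group of $L_x$ on $\gamma+Y$. Here $L_{x,\eta}$ is the parabolic subgroup whose roots are non-negative on $\eta$.

For such $g$ we have $g^{-1}e_x=\varpi^\eta l^{-1}e$, whose discriminant has valuation $2\omega(\eta)$. So the fixed locus of $\X_{x,k}$ is the disjoint union, over the orbits with $2\omega(\eta)=k$, of the varieties
\[ \Y_\eta=\Big\{l\in L_x/L_{x,\eta}:\ l^{-1}e\in\bigoplus_{\beta(\eta)\geq0}\mathfrak{g}_\beta\Big\}. \]
Only finitely many are non-empty for each $k$, and none for $k<0$. Passing to fixed points preserves the $\Gamma_x$-equivariant Euler characteristic.

Now filter $\be P$ by the lengths of the minimal representatives $d$ of $W\backslash\widetilde W/W_p$. Write $d^{-1}(0)=\hbar(p+\eta_d)$. The $\eta_d$ are exactly the $W_x$-dominant elements of $Y-p$, a set which conjugation identifies with $\gamma+Y$. The subquotient belonging to $d$ is $M_{x,\sigma}^{W'}[\hbar]$, where $W'\subseteq W_x$ is the stabiliser of $\eta_d$.

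For $f\in R$, the product $fd$ equals $d\,(d^{-1}f)$ plus shorter terms. Taking the origin at $\hbar p$, the function $d^{-1}f$ is $\nu\mapsto f(\nu-\hbar\eta_d)$. Hence $D$ preserves the filtration, and on the subquotient it acts modulo $\hbar$ by $-\partial_{\eta_d}J$.

The variety in (M3) is the disjoint union of the $\Y_\eta$, with $\eta\in W_x\eta_d$ taken modulo the Weyl group of $L_x$. On the cohomology of $\Y_\eta$ the eigenvalue of $D$ is $-dJ_\lambda(\eta)=2\omega(\eta)$. There is no odd cohomology, so the formula follows.

The same calculation applies to $P$, using $\widetilde W/W_p$ and Borel subalgebras. Each $\eta_d$ now occurs at most $|W|$ times. If a Borel subalgebra contains $e$ and $h$, then so does every parabolic subalgebra containing it. So only those $\eta$ with $\Y_\eta\neq\emptyset$ contribute, which proves the assertions about $P_0$.
\end{proof}

\subsection{The centre}\label{centre} Let $S$ be $\C[\h]$ with all roots inverted, and let $S_\alpha$ be $\C[\h]$ with all roots other than $\pm\alpha$ inverted. Put
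\[ B_\alpha=S_\alpha[Y]\big[(X^{\alpha^\vee}-1)/\alpha\big],\qquad c_\mu=\prod_{\alpha\in\Phi,\ \alpha(\mu)<0}(1-1/\alpha)^{-\alpha(\mu)}. \]

\begin{lem}
An element $z=\sum z_\mu X^\mu$ of $S[Y]^W$ lies in $Z$ if and only if, for every root $\alpha$,
\begin{itemize}
\item[(a)] $z_\mu$ is divisible by $(\alpha-1)^{-\alpha(\mu)}$ whenever $\alpha(\mu)<0$, and
\item[(b)] $z\in B_\alpha$.
\end{itemize}
Every $\mu\in Y$ lies in the support of some element of $Z$.
\end{lem}
\begin{proof}
For $w\in\widetilde W$ let $\mathrm{Inv}(w)$ be the set of positive affine roots made negative by $w^{-1}$. Consider the sums $\sum f_w\hat w$ in which $f_w\in S$ is divisible by $\prod(\alpha-1)$, where $\alpha$ runs with multiplicity over the linear parts of $\mathrm{Inv}(w)$. These sums form a ring, because $\mathrm{Inv}(ww')\subseteq\mathrm{Inv}(w)\cup w\,\mathrm{Inv}(w')$. By (\ref{difference}) this ring contains $\bH_0$. Taking $w=T_\mu$ shows that $Z$ satisfies (a).

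Both $\hat s_\alpha$ and multiplication by $X^{\alpha^\vee}$ are congruent to the identity modulo $\alpha B_\alpha$, as one checks on generators. So the operators $(1-\hat s_i)/\alpha_i$, for $0\leq i\leq r$, preserve $\bigcap_\alpha B_\alpha$. Hence $\bH_0$ preserves it in the natural action on $\C(\h)[Y]$. Applying $z\in Z$ to $1$ gives (b).

Conversely, suppose that $z\neq0$ satisfies (a) and (b). Choose $\mu$ of maximal norm in its support. We claim that
\begin{equation}\label{leading}
z_\mu\in c_\mu\,\C[\h]^{W_\mu}.
\end{equation}
The part $z'$ of $z$ supported on $\mu+\Z\alpha^\vee$ lies in $B_\alpha$, and its support lies between $\mu$ and $s_\alpha\mu$. Suppose $z'$ has a pole of order $k$ along $\alpha=0$. Since $\alpha$ and $X^{\alpha^\vee}-1$ form a regular sequence, $\alpha^kz'\in(\alpha,X^{\alpha^\vee}-1)^k$. So modulo $\alpha$ it is a non-zero multiple of $(X^{\alpha^\vee}-1)^k$, which forces $k\leq|\alpha(\mu)|$. With (a) this proves (\ref{leading}).

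By induction on the norm, it remains to find elements of $Z$ with any prescribed leading coefficient $fc_\mu$, where $\mu$ is dominant and $f\in\C[\h]^{W_\mu}$. Let $d$ be the shortest element of $WT_\mu W$. Then $d(0)=\hbar\mu$ and $\mathrm{Inv}(d)=\{k\hbar-\alpha:0<k<\alpha(\mu)\}$. So
\[ d\cdot1=\prod_{\alpha(\mu)>0}(1+1/\alpha)^{\alpha(\mu)-1}X^\mu+\text{terms of smaller norm}. \]
By (\ref{difference}), $\be$ acts as $|W|^{-1}\big(\sum_{w\in W}\hat w\big)\prod_{\alpha>0}(1+1/\alpha)$. The element $z\in Z$ with $z\be=\be fd\be$ is $\be fd\cdot1$. Its terms of maximal norm are supported on $W\mu$, and its coefficient at $\mu$ is $fc_\mu|W_\mu|/|W|$.
\end{proof}

\subsection{An inequality}\label{inequality} For $\mu\in Y$ define the integer
\[ m(\mu)=\frac12\sum_{\beta\in\Phi_1}|\beta(\mu)|-\sum_{\alpha\in\Phi_0,\ \alpha>0}|\alpha(\mu)|. \]
This is the exponent in the monopole formula for $(L,N)$; see \cite{BFN}.

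\begin{lem}
If $\mu\neq0$ then $m(\mu)\geq1$. If also $\omega(\mu)=0$ then $m(\mu)\geq2$.
\end{lem}
\begin{proof}
We may assume that $\mu$ is dominant for $L$. Let $2\rho_L$ be the sum of the positive roots of $L$. For every $\Sigma\subseteq\Phi_1$ we have $m(\mu)\geq\ell_\Sigma(\mu)$, where
\[ \ell_\Sigma=\sum_{\beta\in\Sigma}\beta-\omega-2\rho_L. \]
Let $\varepsilon_k$ and $\delta_i$ be the standard weights of the two general linear groups in \ref{notation}, and abbreviate $\varepsilon_k+\delta_i+\delta_j$ to $(k;ij)$.

In type $G_2$, the two highest weights give $\ell_\Sigma=\delta_1-\delta_2$.

In type $F_4$, take all $(1;ij)$ with $ij\neq33$, together with $(2;11)$. Their sum is $5\varepsilon_1+\varepsilon_2+6\delta_1+4\delta_2+2\delta_3$, and $\omega=3\sum\varepsilon_k+4\sum\delta_i$. So $\ell_\Sigma=\varepsilon_1-\varepsilon_2$. Replacing $(1;23)$ by $(2;12)$ gives $\ell_\Sigma=\delta_1-\delta_3$.

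In type $E_8$, take
\[ (1;ij),\ ij\neq45;\qquad(2;ij),\ ij=12,13,14,15,23,24;\qquad(3;ij),\ ij=12,13,14,23;\qquad(4;12). \]
Their sum is $9\varepsilon_1+6\varepsilon_2+4\varepsilon_3+\varepsilon_4+12\delta_1+10\delta_2+8\delta_3+6\delta_4+4\delta_5$, and $\omega=5\sum\varepsilon_k+8\sum\delta_i$. So $\ell_\Sigma=\varepsilon_1-\varepsilon_4$. Replacing $(1;35)$ by $(4;13)$ gives $\ell_\Sigma=\delta_1-\delta_5$.

Thus $m(\mu)\geq|\alpha(\mu)|$ for all $\alpha\in\Phi_0$. If these all vanish, then $m(\mu)=\frac12\sum|\beta(\mu)|>0$. This proves the first claim. If $\omega(\mu)=0$, then $\mu$ lies in the coroot lattice of $L$. A non-zero integer vector with sum zero has two entries differing by at least $2$, which proves the second.
\end{proof}

\subsection{The cone}\label{cone} Regard roots as linear functions of $\nu$, and put $R_L=\C[\nu]^{W_L}$. Let $A$ be the set of $W_L$-invariant sums $z=\sum z_\mu X^\mu$, with $z_\mu\in\C[\nu][\alpha^{-1}:\alpha\in\Phi_0]$, such that
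\begin{itemize}
\item[(a$'$)] $z_\mu$ is divisible by $\beta^{-\beta(\mu)}$ whenever $\beta\in\Phi_1$ and $\beta(\mu)<0$, and
\item[(b$'$)] condition (b) of Lemma \ref{centre} holds for the root system $\Phi_0$.
\end{itemize}
The conditions of Lemma \ref{centre} describe a finite intersection of $\C[\h]$-submodules of $S[Y]$, and flat base change preserves such intersections. After completing at $\lambda$, only the hyperplanes through $\lambda$ impose a condition, and these conditions are (a$'$) and (b$'$). Since $\hat R\otimes_R\C[\h]$ is the product of the completions at the points of $W\lambda$, taking invariants gives
\begin{equation}\label{local}
\hat R\otimes_RZ=\hat R\otimes_{R_L}A .
\end{equation}

We use two gradings. Linear functions of $\nu$ have \textit{degree} $1$ and \textit{charge} $0$. The element $X^\mu$ has degree $\omega(\mu)$ and charge $-2\omega(\mu)$. Conditions (a$'$) and (b$'$) are homogeneous for both, so $A$ is a bigraded Poisson algebra. The bracket lowers degree by $1$, and $\{J,-\}$ is multiplication by the charge. Let $A^d$ be the part of degree $d$.

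\begin{lem}
The algebra $A$ is finitely generated, $A^d=0$ for $d<0$, and $A^0=\C$. The elements of charge $0$ in $A^1$ are the multiples of $J$.
\end{lem}
\begin{proof}
Let $z\neq0$ be bihomogeneous, and let $\mu$ have maximal norm in its support. The proof of (\ref{leading}) shows that $z_\mu$ is a polynomial multiple of
\[ \prod_{\beta\in\Phi_1,\ \beta(\mu)<0}\beta^{-\beta(\mu)}\Big/\prod_{\alpha\in\Phi_0,\ \alpha>0}\alpha^{|\alpha(\mu)|}. \]
Hence $z$ has degree at least $m(\mu)$. If $\mu=0$ then $z\in R_L$, whose linear elements are the multiples of $J$. Lemma \ref{inequality} now gives the assertions about degrees. By (\ref{local}), the quotient of $A$ by the augmentation ideal of $R_L$ is $Z/\m_\lambda Z$. Finite generation follows by the graded Nakayama lemma.
\end{proof}

The ideal $\bigoplus_{d>0}A^d$ defines a point $o\in\Spec Z$ over $\lambda$, at which all Poisson brackets vanish. The completed local ring at $o$ is $\hat Z=\prod_dA^d$. Let $\m$ be its maximal ideal.

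\subsection{Locating the vertex}\label{vertex}

\begin{lem}
The image of $o$ in $\T/W$ is the identity element.
\end{lem}
\begin{proof}
Let $\Omega\in R$ be the square of the norm, so that $\Omega(o)=|\lambda|^2$. Since $\Omega$ is central in $\bH_0$, its image under (\ref{dunkl}) at $\hbar=0$ equals the coefficient of $1\in W$ in that image. Thus
\[ \Omega=\sum_i\pi_i^2+U,\qquad U=\sum_{\alpha>0}\frac{|\alpha^\vee|^2}{2-T_{\alpha^\vee}-T_{-\alpha^\vee}}, \]
where the $\pi_i$ are orthonormal momenta.

Let $\mathsf{s}\in\T$ represent the image of $o$, and let $W_{\mathsf{s}}$ be its stabiliser. Use the $u_i$ as logarithmic coordinates centred at $\mathsf{s}$. Extend scalars from $\C[\T]^W$ to its completion $\C[[u]]^{W_{\mathsf{s}}}$. By the chain rule, all brackets still vanish at $o$.

If $W_{\mathsf{s}}$ fixed a non-zero real vector $u\in\h$, then $\{\{\Omega,u\},u\}=2|u|^2$ would be a non-zero constant. So $\T^{W_{\mathsf{s}}}$ is finite, and $\mathsf{s}$ has finite order. Next,
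\[ \frac18\Big\{\Omega,\Big\{\Omega,\sum_iu_i^2\Big\}\Big\}=\Omega-\Big(U+\frac12\sum_iu_i\frac{\partial U}{\partial u_i}\Big). \]
If $T_{\alpha^\vee}(\mathsf{s})=1$, then $(2-T_{\alpha^\vee}-T_{-\alpha^\vee})^{-1}=-(\alpha^\vee)^{-2}+\frac1{12}+\cdots$, and the pole cancels in the expression in parentheses. Evaluating at $o$ gives
\[ |\lambda|^2=\sum_{\alpha>0}\kappa_\alpha|\alpha^\vee|^2. \]
Here $\kappa_\alpha=\frac1{12}$ if $T_{\alpha^\vee}(\mathsf{s})=1$, and otherwise $\kappa_\alpha=|1-T_{\alpha^\vee}(\mathsf{s})|^{-2}\geq\frac14$. By (\ref{strange}) the second case never occurs. The coroots span $Y$, so $\mathsf{s}=1$.
\end{proof}

\subsection{Completions}\label{completion} Compare (\ref{dunkl}) with the Dunkl embedding of $H$. Writing $v_\xi\in H$ for the generator belonging to $\xi\in\h^*$, the assignment
\[ T_\mu\mapsto e^\mu,\qquad\xi\mapsto v_\xi+\sum_{\alpha>0}\langle\xi,\alpha^\vee\rangle\Big(\frac1{1-e^{-\alpha^\vee}}-\frac1{\alpha^\vee}\Big)s_\alpha \]
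is an isomorphism $\C[[u]]\otimes_{\C[\T]}\bH\to\C[[u]]\otimes_{S(\h)}H$; see \cite{Che} and \cite{Et}. By Lemma \ref{vertex}, $o$ is therefore also a cuspidal point of the Calogero-Moser space, with the same completed local ring $\hat Z$. Invariants of positive degree in $S(\h)$ and in $S(\h^*)$ are brackets with $\eu$, so they vanish at $o$.

Let $\I\subset\bH$ be the preimage of the ideal of $\bH_0$ generated by the maximal ideal of $o$. Let $\hat H$ be the $\I$-adic completion of $\bH$. It is also the corresponding completion of $H$, and it contains both $J$ and $\eu$.

The ideal $\I$ is generated by $\hbar$ and by elements central modulo $\hbar$, so it has the Artin-Rees property, \cite[\S4.2]{MR}. Hence $\hat H$ and the completion $\hat P$ of $P$ have no $\hbar$-torsion. Their reductions are $\hat Z\otimes_Z\bH_0$ and $\hat Z\otimes_ZP_0$.

Given $z\in\m$, choose a lift $\tilde z\in\hat H$ commuting with $W$. As $o$ is cuspidal, the derivation $\hbar^{-1}[\tilde z,-]$ preserves the ideal generated by $\I$. It can therefore be exponentiated on each finite dimensional algebra $\bH/\I^j$, and so on $\hat H$. Call a finite product of such exponentials \textit{Hamiltonian}. A Hamiltonian automorphism fixes $\hbar$ and $W$. It is connected to the identity, so it also fixes the isomorphism class of each simple $\bH/\I$-module.

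\subsection{Comparing the gradings}\label{conjugate}

\begin{prop}
There is a Hamiltonian automorphism $\varphi$ of $\hat H$ with $\varphi(\eu)\equiv J$ modulo $\hbar$.
\end{prop}
\begin{proof}
It suffices to work in $\hat Z$. The ideal $\m$ is a Lie algebra with pronilpotent ideal $\mathfrak{n}=\prod_{d\geq2}A^d$ and finite dimensional quotient $A^1$. By Lemma \ref{cone}, $\{J,-\}$ is semisimple on $A^1$ with kernel $\C J$. So $\C J$ is a Cartan subalgebra of $A^1$.

The copy of $\mathfrak{sl}_2$ in \ref{rca} lies in $\m$ and meets $\mathfrak{n}$ trivially. The image of $\eu$ in $A^1$ is thus non-zero and ad-semisimple, so it lies in a Cartan subalgebra. Cartan subalgebras are conjugate under products of exponentials. We can therefore move $\eu$ into $\kappa J+\mathfrak{n}$ for some $\kappa\neq0$.

The operator $\{J,-\}$ is invertible on elements of non-zero charge. So we can remove such terms degree by degree, and by the Campbell-Hausdorff formula this is achieved by a single exponential from $\mathfrak{n}$. Now $\eu$ has been moved to $\kappa J+z$, with $z\in\mathfrak{n}$ of charge $0$.

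On each truncation of $\hat Z$ the derivations $\{\kappa J+z,-\}$ and $\{\kappa J,-\}$ are semisimple and commute, while their difference is nilpotent. Hence $\{z,-\}=0$. A homogeneous component of $z$ commutes with $R_L$, so it is supported at $\mu=0$. It is then constant, by the last assertion of Lemma \ref{centre}. Thus $z=0$.

The eigenvalues of $\{J,-\}$ generate the group $2\Z$, and so do those of $\{\eu,-\}$. Hence $\kappa=\pm1$. The Weyl element of $\mathfrak{sl}_2$ changes the sign of $\eu$, so we may arrange that $\kappa=1$.
\end{proof}

Fix $\varphi$ and write $\varphi(\eu)=J+\hbar b$. The element $b$ commutes with $W$. Modulo $\hbar$, the element $b\be$ corresponds to an element of $\hat Z$. Let $b(o)\in\C$ be its value at $o$.

\subsection{}\label{product} Completing $P$ at $o$ loses no information.

\begin{lem}
We have $\hat P_0=\prod_kP_0(k)$. Moreover $\C[[\hbar]]\otimes_{\C[\hbar]}P=\bigoplus_kP(k)$ and $\hat P=\prod_kP(k)$, where $P(k)$ is a $D$-stable free $\C[[\hbar]]$-module lifting $P_0(k)$.
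\end{lem}
\begin{proof}
Let $\mathfrak{a}\subset A$ be generated by the elements of non-zero charge, that is, by $\{J,A\}$. The ideal generated by $\{\eu,\hat Z\}$ has finite codimension in $\hat Z$, since it contains the invariants of positive degree in $S(\h)$ and in $S(\h^*)$. By Proposition \ref{conjugate}, $o$ is therefore an isolated zero of $\mathfrak{a}$. As $\mathfrak{a}$ is graded by degree, $o$ is its only zero.

The algebra $A$ acts on $P_0$ through $Z/\m_\lambda Z$, and an element of charge $j$ maps $P_0(k)$ into $P_0(k+j)$. The module $P_0$ is finitely generated and its eigenvalues are non-negative, so elements of negative charge act nilpotently. Hence, modulo the annihilator of $P_0$, the elements of positive charge generate an ideal whose radical is the maximal ideal of $o$. The $j$th power of this ideal maps $P_0$ into $\bigoplus_{k\geq j}P_0(k)$. This proves the first assertion.

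The module $\C[[\hbar]]\otimes P$ is a union of $D$-stable free submodules of finite rank, by the filtration in \ref{count}. Hensel's lemma decomposes it into the $P(k)$. The module $\hat P$ is likewise a product of generalised eigenspaces, being a limit of finite dimensional $D$-stable quotients. Each $P(k)$ maps isomorphically to the corresponding factor, since it does so modulo $\hbar$.
\end{proof}

\subsection{Verma modules}\label{verma} For a $W$-module $E$ let $\hat\Delta(E)=\prod_{j\geq0}S^j(\h)\otimes E[[\hbar]]$ be the completed Verma module for $H$.

\begin{prop}
Suppose that $M_{x,\sigma}\neq0$. Then the twist $\varphi^*\hat P_{x,\sigma}$ is isomorphic to $\hat\Delta(\chi)$ for a unique $\chi=\chi(x,\sigma)\in\Irr W$. This character lies in the family of $o$, occurs in $I_{x,\sigma}$, and does not depend on $\varphi$. Distinct pairs give distinct characters.
\end{prop}
\begin{proof}
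Put $V=\varphi^*\hat P$. The operator $D'=\eu/\hbar$ is defined on $V$, where it equals $D+b$.

\textit{Step 1: eigenvalues.} Both $D$ and $D'$ preserve the $\m$-adic filtration of $\be V_0$. On its subquotients they differ by the scalar $b(o)$. By Lemma \ref{product} and Proposition \ref{count}, $\be V_0$ is a product of finite dimensional generalised eigenspaces for $D'$, with generating function
\begin{equation}\label{shift}
t^{b(o)}\zeta_{x,\sigma}(t).
\end{equation}

\textit{Step 2: $V_0$ is free of finite rank over $\C[[u]]$.} Invariants of positive degree in $S(\h^*)$ lower the eigenvalues of $D'$, so they act nilpotently on the finitely generated $\hat Z$-module $\be V_0$.

The module $P_0$ is torsion-free over $\C[\T]$, and it is generated by $\be P_0$ over the locus where $W$ acts freely. So $P_0$ and $\be P_0$ have the same annihilator in $Z$, and the same holds for $V_0$ and $\be V_0$ over $\hat Z$. The invariants above are therefore nilpotent on $V_0$. It follows that $V_0$ is finite over $\C[[u]]^W$.

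Before twisting, $\hat P_0$ is a non-zero direct summand of $\C[[u]]\otimes_{\C[\T]}P_0$. So it is a Cohen-Macaulay $\hat Z$-module of dimension $r$. Twisting by an automorphism preserves this property. Thus $V_0$ is a maximal Cohen-Macaulay $\C[[u]]$-module, and hence is free.

\textit{Step 3: $V\cong\hat\Delta(E)$, where $E=V_0/\h V_0$.} The $u_i$ form a regular sequence on $V_0$, so $V/\h V$ has no $\hbar$-torsion. On this quotient,
\[ \hbar D'=\frac{\hbar r}2-\sum_{\alpha>0}s_\alpha . \]
An eigenspace of $\sum s_\alpha$ with non-zero eigenvalue is therefore divisible by $\hbar$, and contributes nothing to $E$. On the zero eigenspace $D'=r/2$. So $D'$ acts on $E$ by $r/2$.

By Step 2, the generalised eigenspace of $D'$ in $V$ for $r/2+j$ is $S^j(\h)\otimes E[[\hbar]]$, and there are no others. The lowest one is killed by $\h^*$. This proves the claim.

\textit{Step 4: irreducibility and injectivity.} Let $P'$, $M'$, $p'$ and $E'$ belong to a second pair $(x',\sigma')$. By Step 3,
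\[ \Hom_{\hat H}(\hat P,\hat P')=\Hom_W(E,E')[[\hbar]]. \]
A homomorphism on the left is determined by its restriction to $M_{x,\sigma}$. It commutes with $D$, so by Lemma \ref{product} it maps $M_{x,\sigma}$ into $\C[[\hbar]]\otimes P'$.

Invert $\hbar$. The weights of $\C[\h]$ on $M_{x,\sigma}$ lie in $\hbar p+W\lambda$. Its weights on the subquotient $d\otimes M'$ of $P'$ lie in $d(\hbar p')+W\lambda$. These sets meet only if $p=p'$ and $d\in W_p$. So the image of $M_{x,\sigma}$ lies in $1\otimes M'$.

By (M2), the space of homomorphisms has rank at most one, and it vanishes unless the two pairs agree. Hence $E$ is an irreducible character $\chi$, and it determines $(x,\sigma)$.

\textit{Step 5: the head.} The module $V_0$ is the completion of $\Delta(\chi)$, so its unique simple quotient is $L(\chi)$, by \cite{Go}. In particular $\chi$ lies in the family of $o$. Since $\varphi$ fixes the simple modules, $L(\chi)$ is also the unique simple quotient of $\hat P_0$. So $\chi$ does not depend on $\varphi$. Finally, (\ref{fibre}) gives a surjection $I_{x,\sigma}\to L(\chi)/\h L(\chi)=\chi$.
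\end{proof}

\subsection{} It remains to fix the shift and to recognise the labels.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{count} and \ref{verma} give the injection. Step 3 shows that $\sum_{\alpha>0}s_\alpha$ kills $\chi(x,\sigma)$. This character also occurs in $I_{x,\sigma}$. By (L1) and (L2) it belongs to $\F$ and has label $(x,\sigma)$. The label of any member of $\F$ satisfies $M_{x,\sigma}\neq0$, by (L1). This proves (ii).

Comparing (\ref{shift}) with Step 3 gives
\[ \zeta_{x,\sigma}(t)=t^{r/2-b(o)}\,\frac{f_{\chi(x,\sigma)}(t)}{\prod_i(1-t^{d_i})}, \]
and the exponent $r/2-b(o)$ is the same for all pairs. Take $(x,\sigma)=(1,1)$. The variety $\Y_0$ is a point, so $\zeta_{1,1}$ has non-zero constant term. The fake degree of the special character has valuation $a$. Hence $b(o)-r/2=a$, which proves (i).
\end{proof}

The theorem also reaches the unipotent characters that do not come from $\Irr W$. For commuting $x,y\in\Gamma$ define the Lefschetz series
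\[ \zeta(x,y;t)=\sum_{k\geq0}t^k\sum_i(-1)^i\,\mathrm{Tr}\big(y,H^i(\X_{x,k})\big)=\sum_\sigma\sigma(y)\zeta_{x,\sigma}(t). \]
It is a rational function of $t$ by Theorem \ref{main}. The unipotent characters of $G(\mathbb{F}_q)$ in the cuspidal family are labelled $\rho_{y,\tau}$, where $(y,\tau)$ runs over all of $\mathcal{M}(\Gamma)$.

\begin{cor}
For every $(y,\tau)\in\mathcal{M}(\Gamma)$,
\[ \rho_{y,\tau}(1)=q^a\prod_{i=1}^r(q^{d_i}-1)\cdot\frac1{|\Gamma_y|}\sum_{x\in\Gamma_y}\overline{\tau(x)}\,\zeta(x,y;q). \]
\end{cor}
\begin{proof}
By \cite[4.23 and 4.26]{L1}, $\rho_{y,\tau}(1)$ is the sum of $\{(x,\sigma),(y,\tau)\}f_\chi(q)$ over all $\chi\in\F$, where $(x,\sigma)$ is the label of $\chi$ and
\[ \{(x,\sigma),(y,\tau)\}=\frac1{|\Gamma_x||\Gamma_y|}\sum_{g\in\Gamma,\ gyg^{-1}\in\Gamma_x}\sigma(gyg^{-1})\,\overline{\tau(g^{-1}xg)} . \]
Substitute Theorem \ref{main}(i), noting that $r$ is even. The sum extends over all of $\mathcal{M}(\Gamma)$, because $\zeta_{x,\sigma}=0$ for the remaining pairs. Summing first over $\sigma$, and then over $g$ and the classes $x$, gives the formula.
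\end{proof}

Thus fake degrees arise from $\zeta(x,y;t)$ by fixing the monodromy $x$ and decomposing in the automorphism $y$. Unipotent degrees arise by fixing $y$ and decomposing in $x$.

\end{document}
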